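\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\qr}{\mathit{qr}}
\newcommand{\Copy}{\mathit{Copy}}
\newcommand{\Code}{\mathit{Code}}
\newcommand{\Grid}{\mathit{Grid}}
\newcommand{\Zero}{\mathit{Zero}}
\newcommand{\Suc}{\mathit{Suc}}
\newcommand{\In}{\mathit{In}}
\newcommand{\Top}{\mathit{Top}}
\newcommand{\qtree}{q(n;\mathit{trees})}

\title{Sharp Bounds for Succinct\\ First Order Definitions of Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $D(G)$ be the least quantifier rank of a first order sentence whose only
model is the graph $G$, and let $q(n)$ be the least value of $D(G)$ on graphs
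of order $n$. A subscript $a$ indicates that at most $a$ quantifier
alternations are allowed. Pikhurko, Spencer, and Verbitsky proved that no
recursive function of $q_3(n)$ bounds $n$.

We reduce the number of alternations from three to one, which is optimal.
In fact, the order of a graph is not recursively bounded in the length of a
defining sentence with prefix $\forall\ldots\forall\exists$. We also show
that computing $D(G)$ is equivalent to the halting problem, which answers a
question of \L uczak.

We prove that $q_0(n)\le\log^*n-\log^*\log^*n+13$ for all $n$. This
determines $q_0(n)$ and $\max_{i\le n}q(i)$ up to an additive constant.
Over trees the term $\log^*\log^*n$ disappears: the least rank is within 5
of $\log^*n$.
\end{abstract}

\tableofcontents

\section{Introduction}

Every finite graph $G$ is, up to isomorphism, the only model of some first
order sentence about adjacency and equality. Such a sentence is said to
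\emph{define} $G$. Write $D(G)$ for the least quantifier rank and $L(G)$ for
the least length of a defining sentence. Minimizing over the graphs of order
$n$ gives the \emph{succinctness functions} $q(n)$ and $s(n)$ respectively.
We add a subscript $a$ when only sentences with at most $a$ quantifier
alternations are admitted, and we put $q^*(n)=\max_{i\le n}q(i)$.

These functions were introduced by Pikhurko, Spencer, and Verbitsky
\cite{PSV}, who found a superrecursive gap between the order of a graph and
the length of its definition: no general recursive $f$ satisfies
$f(s_3(n))\ge n$ for all $n$. They also proved that
\begin{equation}\label{eq:old1}
\log^*n-\log^*\log^*n-O(1)<q^*(n)<\log^*n+5.
\end{equation}
In a sequel \cite{PSV2} they showed that
\begin{equation}\label{eq:old2}
\log^*n-\log^*\log^*n-2\le q_0(n)\le\log^*n+22,
\end{equation}
so that without alternation there is no superrecursive gap. These results
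are surveyed in \cite{PV} and, to our knowledge, have not been improved
since. They leave two matters undecided. Does the gap first appear with one,
two, or three alternations? And which side of (\ref{eq:old1}) and
(\ref{eq:old2}) is right? We settle both.

Our first result (Theorem~\ref{thm:gap}) is that one alternation suffices.
It even suffices to use prenex sentences
\begin{equation}\label{eq:prefix}
\forall x_1\ldots\forall x_l\,\exists y\;\psi
\end{equation}
with a single existential quantifier. It follows that $D_0(G)$ is not
recursively bounded in $D_1(G)$, and that $q_1(n)$ is not asymptotic to
$\log^*n$. These two points were raised in \cite[Question~4]{PSV} and in
\cite[Section~1]{PSV2} respectively.

As in \cite{PSV}, we simulate a Turing machine, and the encoding of a
computation by a table is classical. Undecidability results for short
prefixes are known too: see \cite{BGG} for the prefix (\ref{eq:prefix}) over
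directed graphs, and Nies \cite{Nie} for finite satisfiability of
$\forall^*\exists^*$-sentences over graphs. A definition requires more than
such a reduction, because the sentence must have exactly one model among all
graphs, finite or infinite. We achieve this with a subgraph that occurs only
once in the intended model and whose presence is forced by axioms of the
form (\ref{eq:prefix}).

Our simulation lets the machine decide, while it runs, which initial parts
of its computation become models. Combined with self-reference, this shows
that $D(G)$ is Turing equivalent to the halting problem, and so is $D_a(G)$
for every $a\ge1$ (Theorem~\ref{thm:incomp}). Whether $D(G)$ is computable
was asked by \L uczak \cite[Question~6]{PSV}. The same argument produces
graphs that can be told apart from all other finite graphs with quantifier
rank less than $D(G)$, answering \cite[Question~1]{PSV}.

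We next prove (Theorem~\ref{thm:upper}) that
\begin{equation}\label{eq:new}
q_0(n)\le\log^*n-\log^*\log^*n+13\quad\mbox{for all }n.
\end{equation}
Thus the lower bounds in (\ref{eq:old1}) and (\ref{eq:old2}) are the right
ones. The constructions in \cite{PSV,PSV2} gain one exponential per
quantifier by passing from a family of objects to a family of its subsets,
a device also used in \cite{DGKS}. We keep this device. The additional idea
is that the innermost of $k$ nested quantifiers can distinguish about $2^k$
vertices by their adjacency to the outer variables. The iteration can
therefore start from about $2^k$ objects instead of a constant number, and
the tower becomes $\log^*k$ levels higher.

For trees this saving is impossible. The variant $\qtree$ of $q(n)$ was
known to obey the bounds in (\ref{eq:old1}), and we show
(Theorem~\ref{thm:trees}) that here the upper bound is the right one:
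\[
\qtree=\log^*n+O(1).
\]
Finally, we show that the estimate of $L(G)$ in terms of $D(G)$ from
\cite{PSV} has the correct tower height up to an additive constant.

\section{Background}

\subsection{Notation}

The tower function is given by $T(0)=1$ and $T(i+1)=2^{T(i)}$, and $\log^*n$
is the least $i$ with $T(i)\ge n$. Logarithms are binary. We abbreviate
\[
\lambda(n)=\log^*n-\log^*\log^*n.
\]
This function is recursive, nondecreasing, and unbounded.

Graphs are simple, undirected, and nonempty. Adjacency is written $\sim$.
The \emph{graph axioms} say that $\sim$ is irreflexive and symmetric. Models
of a sentence may be infinite, while the parameters $D$ and $L$ are applied
to finite graphs only.

We write $|A|$ for the length of a formula $A$ and $\qr(A)$ for its
quantifier rank. The \emph{alternation number} of $A$ is the largest number
of changes between $\forall$ and $\exists$ along a chain of nested
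quantifiers in the negation normal form of $A$. Boolean combinations increase
neither the quantifier rank nor the alternation number. A formula is
\emph{existential} (\emph{universal}) if its negation normal form contains
no $\forall$ (no $\exists$). We let $D_\infty=D$ and $q_\infty=q$.

Two structures, possibly with marked elements, are \emph{$k$-equivalent} if
they satisfy the same formulas of quantifier rank at most $k$. This holds
exactly when Duplicator wins the $k$-round Ehrenfeucht game that starts with
the marked elements already pebbled.

\subsection{Known bounds}

Besides (\ref{eq:old2}), we use two published estimates.

\begin{proposition}[{\cite[Lemma 2.1]{PV}}]\label{prop:types}
For $k\ge1$, finite graphs fall into at most $T(k+\log^*k+2)$ classes of
$k$-equivalence.
\end{proposition}

\begin{proposition}[{\cite[Lemma 8.2 and the proof of Theorem 8.1]{PSV}}]
\label{prop:prune}
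Let $g(k)$ be the number of $k$-equivalence classes of rooted trees in the
language with a constant for the root and the parent--child relation.
A tree $Y$ with $D(Y)=k$ has at most $(k\,g(k))^{g(k)}$ vertices.
\end{proposition}

\subsection{Formulas with one existential quantifier}

A \emph{$\forall^l\exists$-formula} is a formula (\ref{eq:prefix}) with
$\psi$ quantifier-free. If $l\ge0$ is not specified, we speak of a
\emph{$\forall^*\exists$-formula}. Dummy quantifiers are allowed, so universal
prenex formulas are included.

\begin{lemma}\label{lem:merge}
From $\forall^l\exists$-formulas $A_1,\ldots,A_p$ one can effectively
construct a $\forall^{l+p+1}\exists$-formula which holds exactly when the
structure has at least two elements and all the $A_j$ hold.
\end{lemma}

\begin{proof}
Let $A_j$ be $\forall\bar x\exists y\,\psi_j$. Take new variables
$z_0,\ldots,z_p$ and let $\psi_0$ be $y\ne z_0$. Let $\eta_0$ say that all
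the $z_i$ are equal. For $j\ge1$, let $\eta_j$ say that $j$ is the least
index with $z_j\ne z_0$. Consider
\[
\forall z_0\ldots\forall z_p\,\forall\bar x\,\exists y\;
\bigwedge_{j=0}^p(\eta_j\to\psi_j).
\]
Each choice of $\bar z$ satisfies exactly one $\eta_j$. The choices
satisfying $\eta_0$ assert that there are at least two elements. In that
case every $\eta_j$ with $j\ge1$ is satisfied by some $\bar z$, and these
choices assert $A_j$.
\end{proof}

\section{Removing colors}\label{s:colors}

A \emph{$c$-colored graph} is a graph with unary relations $C_1,\ldots,C_c$
that partition its vertices into independent sets, some of which may be
empty. Both of our constructions are easier to describe with colors. We
encode a $c$-colored graph $G$ by an ordinary graph in one of two ways.

\begin{itemize}
\item
The graph $G^\circ$ is obtained by adding a clique
$\{a_1,\ldots,a_{c+2}\}$ and joining each vertex of color $i$ to
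$a_1,\ldots,a_i$.
\item
Let $m=4c+1$. The graph $G^\bullet$ is obtained by adding two cliques
$\{a_1,\ldots,a_m\}$ and $\{b_1,\ldots,b_m\}$ with no edge between them, and
joining each vertex of color $i$ to all new vertices except
$a_1,\ldots,a_i$.
\end{itemize}

Fix one of the two encodings and call its result the \emph{code} of $G$.
The set $W$ of new vertices is the \emph{anchor}. Let $w=|W|$ and let $F$ be
the graph induced on $W$.

\begin{lemma}\label{lem:anchor}
In a code, $W$ is the only set of vertices inducing a copy of $F$.
\end{lemma}

\begin{proof}
Suppose that a clique of $G^\circ$ contains old vertices, and let $i$ be
their least color. The clique has at most $c-i+1$ old vertices and at most
$i$ new ones, hence fewer than $c+2$ in total.

In a copy of $F$ in $G^\bullet$, each of the two cliques has at most $c$ old
vertices and hence more than $c$ new ones. An old vertex in one clique would
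be non-adjacent to all new vertices of the other. But an old vertex has at
most $c$ non-neighbors in $W$.
\end{proof}

Let $\bar u=u_1,\ldots,u_w$, and let $\Copy(\bar u)$ be the quantifier-free
formula saying that these vertices are distinct and induce a copy of $F$.
The \emph{trace} of a vertex outside $\bar u$ is its set of neighbors in
$\bar u$ for the first encoding, and its set of non-neighbors in $\bar u$
for the second. Let $\Code(\bar u)$ say that, for all $x,y$ outside $\bar u$,
\begin{itemize}
\item the trace of $x$ is a nonempty clique with at most $c$ vertices;
\item one of the traces of $x$ and $y$ contains the other;
\item these traces are different if $x\sim y$.
\end{itemize}
This is a universal formula of rank 2.

Given a sentence $A$ about $c$-colored graphs, form $A^{\bar u}$ by
restricting all quantifiers to the vertices outside $\bar u$ and replacing
$C_i(x)$ with the quantifier-free statement that the trace of $x$ has $i$
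elements. This preserves the quantifier rank and the property of being
existential or universal. A $\forall^l\exists$-sentence becomes a formula
that can again be written with prefix $\forall^l\exists$.

\begin{lemma}\label{lem:code}
\mbox{}
\begin{enumerate}
\item
In the code of $G$, every tuple satisfying $\Copy(\bar u)$ satisfies
$\Code(\bar u)$, and it satisfies $A^{\bar u}$ iff $G\models A$.
\item
Suppose that a graph $H$ with more than $w$ vertices has a tuple satisfying
$\Copy(\bar u)\wedge\Code(\bar u)\wedge A^{\bar u}$. Then $H$ is isomorphic
to the code of a $c$-colored graph satisfying $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
1) By Lemma~\ref{lem:anchor} the tuple enumerates $W$, so the trace of a
vertex of color $i$ is $\{a_1,\ldots,a_i\}$. Both claims follow.

2) The traces form a chain of cliques, so they lie in one component of the
copy of $F$. Number this component $a_1,a_2,\ldots$ in such a way that all
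traces are initial segments. Color each vertex outside $\bar u$ by the size
of its trace. Adjacent vertices get different colors. The resulting
$c$-colored graph satisfies $A$, and $H$ is its code.
\end{proof}

\section{A superrecursive gap: One existential quantifier}\label{s:gap}

\begin{theorem}\label{thm:gap}
For every general recursive function $f$ there are infinitely many graphs
$G$ having a defining $\forall^*\exists$-sentence $A$ with $f(|A|)<|G|$.
In particular, no general recursive $f$ satisfies $f(s_1(n))\ge n$ for all
$n$, and the same is true with $q_1$ in place of $s_1$.
\end{theorem}

The alternation number cannot be lowered, by (\ref{eq:old2}). Nor can the
existential quantifier be dropped or moved to the front. Indeed, a model of a
sentence with prefix $\exists^p\forall^*$ has an induced subgraph of order at
most $\max\{p,1\}$ that is also a model.

Our Turing machines are deterministic and have one tape, with cells
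$0,1,2,\ldots$ At time 0 the head is at cell 0 and, unless an input is
mentioned, the tape is blank. The head moves by at most one cell per step,
and stays in place if told to leave the tape. There is one halting state.
In addition, some states are designated as \emph{signal states}. We call $t$
a \emph{signal time} if the machine has not halted before time $t$ and is in
a signal state at time $t$.

\begin{lemma}[Simulation Lemma]\label{lem:sim}
Given a machine $M$, one can effectively construct a
$\forall^*\exists$-sentence $A_M$ and, given also a signal time $t$ of $M$,
a graph $G_{M,t}$, with the following properties.
\begin{enumerate}
\item The order of $G_{M,t}$ exceeds $t$ and is strictly increasing in $t$.
\item Up to isomorphism, the finite models of $A_M$ are exactly the graphs
$G_{M,t}$.
\item If $M$ halts, then $A_M$ has no infinite model.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
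Suppose that for some $f$ there are only finitely many such graphs. Adding a
constant to $f$, we get $|G|\le f(|A|)$ whenever a
$\forall^*\exists$-sentence $A$ defines $G$. Take any machine $M$ and make
its halting state the only signal state. If $M$ halts at time $t$, then
$A_M$ defines $G_{M,t}$, and so $t<f(|A_M|)$. Running $M$ for $f(|A_M|)$
steps thus decides whether it halts, which is impossible.

For the last assertion we may assume that $f$ is nondecreasing. It then
suffices to note that $q_1(|G|)\le s_1(|G|)\le|A|$, where we write the
quantifier-free part of $A$ in negation normal form.
\end{proof}

We prove the lemma in the four subsections below.

\subsection{Tables}

The \emph{description} of a cell consists of its symbol, together with the
state of $M$ if the head is there. Let $\Gamma$ be the finite set of
descriptions, and let $B\in\Gamma$ describe a blank cell without the head.
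Write $\gamma(x,y)$ for the description of cell $y$ at time $x$, and put
$\gamma(x,-1)=\#$. We have $\gamma(x,y)=B$ for $y>x$. From the program of
$M$ we obtain a function
$\delta:(\Gamma\cup\{\#\})\times\Gamma^2\to\Gamma$ such that
\begin{equation}\label{eq:local}
\gamma(x+1,y)=\delta\bigl(\gamma(x,y-1),\gamma(x,y),\gamma(x,y+1)\bigr)
\end{equation}
whenever $M$ has not halted by time $x$.

Let $\sigma$ consist of the binary relation symbols $<$, $\Zero$, $\Suc$,
and $R_\alpha$ for $\alpha\in\Gamma$. For a signal time $t$, the
\emph{table} $\mathcal T_t$ is the $\sigma$-structure on $\{0,\ldots,t\}$
with the usual order in which
\begin{align*}
\Zero(x,y)&\iff y=0,\\
\Suc(x,y)&\iff y=\min\{x+1,t\},\\
R_\alpha(x,y)&\iff\gamma(x,y)=\alpha.
\end{align*}
We axiomatize the tables, beginning with the order.
\begin{description}
\item[(A1)] $\forall x\exists y\,\Zero(x,y)$ and
$\forall x\exists y\,\Suc(x,y)$.
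\item[(A2)] The relation $<$ is a strict linear order and, for all $x,y,z$,
\begin{gather*}
\Zero(x,y)\to y\le z,\qquad \Suc(x,y)\to x\le y,\\
\Suc(x,y)\wedge x<z\to x<y\le z.
\end{gather*}
\end{description}
In any model of these axioms there is a least element, and every element
that is not the greatest has an immediate successor. Moreover, $x$ is the
least element iff $\Zero(x,x)$, it is the greatest iff $\Suc(x,x)$, and $y$
is the successor of $x$ iff $\Suc(x,y)\wedge x\ne y$. We use these
quantifier-free expressions in the remaining axioms.
\begin{description}
\item[(A3)] Every pair $(x,y)$ belongs to exactly one $R_\alpha$. We call
$\alpha$ the \emph{entry} at $(x,y)$.
\item[(A4)] If $x$ is least, the entry at $(x,y)$ is $\gamma(0,0)$ for $y=x$
and $B$ for $y\ne x$.
\item[(A5)] Let $x'$ be the successor of $x$ and let $\beta$ be the entry at
$(x,y)$. Suppose that either $y$ is least and $\alpha=\#$, or $y$ is the
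successor of $u$ and $\alpha$ is the entry at $(x,u)$. Suppose also that
either $y$ is greatest and $\alpha'=B$, or $v$ is the successor of $y$ and
$\alpha'$ is the entry at $(x,v)$. Then the entry at $(x',y)$ is
$\delta(\alpha,\beta,\alpha')$.
\item[(A6)] If the entry at $(x,y)$ contains the halting state, then $x$ is
greatest.
\item[(A7)] If $x$ is greatest and the entry at $(x,y)$ contains a state,
then this is a signal state.
\end{description}
Together, (A2)--(A7) can be written as one universal prenex sentence with
five variables.

\begin{lemma}\label{lem:table}
The finite models of (A1)--(A7) are, up to isomorphism, the tables
$\mathcal T_t$. If $M$ halts, there are no other models.
\end{lemma}

\begin{proof}
A table satisfies the axioms. For (A5) at $y=t$, recall that
$\gamma(x,t+1)=B$ when $x\le t$.

Identify the universe of a finite model with $\{0,\ldots,t\}$. We claim that,
for each $x\le t$, the machine has not halted before time $x$ and the entry
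at $(x,y)$ is $\gamma(x,y)$ for all $y\le t$. For $x=0$ this is (A4).
Assume it for some $x<t$. At time $x$ the head is in one of the cells
$0,\ldots,x$, so by (A6) the state is not the halting one. Now (A5) and
(\ref{eq:local}) give the claim for $x+1$. By (A7), $t$ is a signal time,
and the model is $\mathcal T_t$.

An infinite model has an initial segment $0,1,2,\ldots$, none of whose
elements is greatest. Suppose that $M$ halts at time $t$. The same induction
shows that the entry at $(x,y)$ is $\gamma(x,y)$ for all $x\le t$ and all
$y$ in this segment. Then (A6) fails at $x=t$.
\end{proof}

\subsection{Grids}

We represent a $\sigma$-structure $\mathcal A$ by a colored graph
$\Grid(\mathcal A)$. For each element $x$ it has a \emph{row} $\rho_x$ and a
\emph{column} $\kappa_x$, and for each pair $(x,y)$ it has a \emph{point}
$e_{xy}$. The edges are $\rho_x\kappa_x$, $\rho_xe_{xy}$, and
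$\kappa_ye_{xy}$. All rows have one color and all columns another. The color
of $e_{xy}$ is the set of those relations in $\sigma$ that hold on $(x,y)$.
So the number of colors is $c=2+2^{|\sigma|}$.

\begin{lemma}\label{lem:grid}
One can effectively construct a conjunction $C_M$ of
$\forall^*\exists$-sentences which is true on a $c$-colored graph iff this
graph is isomorphic to $\Grid(\mathcal A)$ for a model $\mathcal A$ of
(A1)--(A7). The numbers of conjuncts and of quantifiers in $C_M$ do not
depend on $M$.
\end{lemma}

\begin{proof}
The graphs $\Grid(\mathcal A)$ are characterized by these conditions:
\begin{itemize}
\item there is a row, and no two points are adjacent;
\item each row is adjacent to exactly one column, and each column to exactly
one row;
\item each point is adjacent to exactly one row and exactly one column;
\item for any row and any column, exactly one point is adjacent to both.
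\end{itemize}
Every ``exactly one'' splits into a $\forall^*\exists$-sentence for existence
and a universal sentence for uniqueness.

Axiom (A1) says that each row is adjacent to a point whose color contains
$\Zero$, and likewise for $\Suc$. Let $\forall x_1\ldots\forall x_5\,\psi$
express (A2)--(A7). To translate it, quantify universally over rows $r_i$,
columns $r'_i$, and points $p_{ij}$, where $1\le i,j\le5$, subject to
$r_i\sim r'_i$ and $r_i\sim p_{ij}\sim r'_j$. In $\psi$, replace $x_i=x_j$
by $r_i=r_j$, and replace $R(x_i,x_j)$ by the statement that the color of
$p_{ij}$ contains $R$.
\end{proof}

\subsection{Forcing the anchor}

We remove the colors by the encoding $G\mapsto G^\bullet$. The obvious way
to say that an anchor exists takes $w$ existential quantifiers. The next
lemma finds it one vertex at a time.

\begin{lemma}\label{lem:force}
Given $c$, one can effectively construct a conjunction $B_c$ of
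$\forall^*\exists$-sentences such that $G^\bullet\models B_c$ for every
$c$-colored graph $G$, and every graph satisfying $B_c$ contains an induced
copy of $F$.
\end{lemma}

\begin{proof}
Recall that $m=4c+1$, and put $r=3c+1$. For an $r$-clique $Q$, let $X(Q)$ be
the set of vertices with at most $c$ neighbors in $Q$. Let $B_c$ state the
following.
\begin{description}
\item[(B1)] Every nonempty clique with fewer than $r$ vertices lies in a
larger clique.
\item[(B2)] For every $r$-clique $Q$ and all $z_1,\ldots,z_{m-1}$, the set
$X(Q)$ contains a vertex different from all the $z_i$.
\item[(B3)] For every $r$-clique $Q$, the set $X(Q)$ is a clique.
\item[(B4)] If $Q$ and $Q'\subseteq X(Q)$ are $r$-cliques, then $X(Q)$ and
$X(Q')$ are disjoint and no edge joins them.
\end{description}
Membership in $X(Q)$ is a quantifier-free condition. Hence (B3) and (B4) are
universal, (B2) is a $\forall^*\exists$-sentence, and (B1) is a conjunction
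of $r-1$ such sentences.

A graph satisfying $B_c$ has an $r$-clique $Q$ by (B1). By (B2) and (B3),
$X(Q)$ is a clique with at least $m$ vertices. Choose an $r$-clique $Q'$ in
it. Then $X(Q')$ is also a clique with at least $m$ vertices, and (B4) gives
an induced copy of $F$.

Now let $Q$ be a clique in $G^\bullet$. Name the two cliques of the anchor
$K$ and $K'$ so that $Q\cap K'=\emptyset$. The last $m-c=r$ vertices of $K$
are adjacent to all old vertices. If $|Q|<r$, one of them extends $Q$. This
proves (B1).

Let $|Q|=r$. At most $c$ vertices of $Q$ are old, so $|Q\cap K|\ge2c+1$.
Therefore an old vertex has at least $c+1$ neighbors in $Q$, a vertex of $K$
has at least $2c\ge c+1$, and a vertex of $K'$ has at most $c$. Thus
$X(Q)=K'$. In the same way $X(Q')=K$ for every $r$-clique $Q'\subseteq K'$.
This proves (B2)--(B4).
\end{proof}

\subsection{Completing the simulation}

Put $G_{M,t}=\Grid(\mathcal T_t)^\bullet$. Its order is $(t+1)(t+3)+w$, which
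gives Item~1 of Lemma~\ref{lem:sim}. Consider the conjunction of the graph
axioms, the sentence $B_c$, and the two sentences
\begin{gather}
\forall u_1\ldots\forall u_w\,\exists y\;\bigwedge_i y\ne u_i,\notag\\
\forall\bar u\,\bigl(\Copy(\bar u)\to
\Code(\bar u)\wedge C_M^{\bar u}\bigr).\label{eq:all}
\end{gather}
By Lemmas \ref{lem:code} and \ref{lem:force}, its models are exactly the
graphs $G^\bullet$ with $G\models C_M$. Distributing the quantifiers
$\forall\bar u$ and the premise over the conclusion turns (\ref{eq:all})
into a conjunction of $\forall^*\exists$-sentences. All models have at least
two vertices, so Lemma~\ref{lem:merge} gives a single
$\forall^*\exists$-sentence $A_M$ with the same models. We write its
quantifier-free part in negation normal form. Items 2 and 3 follow from
Lemmas \ref{lem:table} and~\ref{lem:grid}.\qed

\section{Further applications of the Simulation Lemma}

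\subsection{The power of the first alternation}

\begin{corollary}
\mbox{}
\begin{enumerate}
\item If $l$ is a general recursive function that is nondecreasing and
unbounded, then $q_1(n)<l(n)$ for infinitely many $n$.
\item No general recursive $f$ satisfies $D_0(G)\le f(D_1(G))$ for all $G$.
\end{enumerate}
\end{corollary}

\begin{proof}
1) Otherwise all large $n$ would be smaller than the least $i$ with
$l(i)>q_1(n)$. This is a recursive bound, contrary to Theorem~\ref{thm:gap}.

2) Such an $f$ and (\ref{eq:old2}) would give
$\lambda(n)\le f(q_1(n))+2$. Again $n$ would be recursively bounded in
$q_1(n)$.
\end{proof}

\subsection{$D(G)$ is not computable}

Let $D'_a(G)$ be the least quantifier rank of a sentence with alternation
number at most $a$ that is true on $G$ and false on all \emph{finite} graphs
not isomorphic to $G$. Clearly $D'_a(G)\le D_a(G)$.

\begin{theorem}\label{thm:incomp}
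Let $1\le a\le\infty$.
\begin{enumerate}
\item No computable function $\varphi$ satisfies
$D'_a(G)\le\varphi(G)\le D_a(G)$ for all $G$.
\item The function $D_a$ is Turing equivalent to the halting problem.
\item There are infinitely many graphs $G$ with $D'_a(G)<D_a(G)$.
\end{enumerate}
\end{theorem}

The assumption $a\ge1$ is needed, since $D_0$ is computable
\cite[Theorem~5.8]{PSV}.

By a \emph{test} we mean an algorithm $P$ which, given a finite graph and an
integer, answers \emph{go}, answers \emph{stop}, or runs forever. If
$t_1<t_2<\cdots$ are the signal times of $M$, we call the graphs
$G_i=G_{M,t_i}$ the \emph{stages} of $M$. The following lemma uses the
diagonal construction behind Kleene's recursion theorem \cite{Kle}.

\begin{lemma}\label{lem:self}
Given a test $P$, one can effectively find a machine $M$ with the following
properties, where $k=\qr(A_M)$. The stage $G_1$ exists. If $G_i$ exists, then
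$G_{i+1}$ exists iff $P(G_i,k)$ answers go. If some $P(G_i,k)$ answers stop,
then $M$ halts.
\end{lemma}

\begin{proof}
For a machine $N$, let $\widehat N$ be a machine that starts on the blank
tape, writes down the program of $N$ without signalling, and then works as
$N$ does on this input. Construct a machine $V$ which, given the program of
$N$, computes $k=\qr(A_{\widehat N})$ and performs rounds $i=1,2,\ldots$
Round $i$ is as follows.
\begin{enumerate}
\item Spend exactly one step in a signal state.
\item Simulate $\widehat N$ up to its $i$-th signal time and construct its
$i$-th stage $G$.
\item Run $P(G,k)$. Halt on stop, and begin the next round on go.
\end{enumerate}
The machine $V$ enters signal states only in Step 1. Put $M=\widehat V$.
Then $M$ performs these rounds with $\widehat N=M$. When it reaches Step 2 of
round $i$, it has already signalled $i$ times. So the simulation terminates
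and produces $G_i$. The stated properties follow from Step~3.
\end{proof}

\begin{lemma}\label{lem:last}
Let $P$, $M$, and $k$ be as in Lemma~\ref{lem:self}, let $a\ge1$, and let
$l\ge k$. Suppose that $P(G,k)$ answers go only if $D'_a(G)\le l$. Then $M$
has a last stage $G_r$, and $D'_a(G_r)\le l$. If $P(G_r,k)$ answers stop,
then also $D_a(G_r)\le l$.
\end{lemma}

\begin{proof}
The stages have different orders. Non-isomorphic graphs with $D'_a\le l$ are
not $l$-equivalent, so there are finitely many such graphs by
Proposition~\ref{prop:types}. Hence there is a last stage $G_r$.

For each $i<r$ we have $D'_a(G_i)\le l$. Choose a sentence $\Psi_i$ of rank
at most $l$ and alternation number at most $a$ that is true on $G_i$ and
false on $G_r$. The sentence
\[
A_M\wedge\neg\Psi_1\wedge\cdots\wedge\neg\Psi_{r-1}
\]
obeys the same two bounds, and $G_r$ is its only finite model. If $P(G_r,k)$
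answers stop, then $M$ halts and there is no infinite model.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:incomp}]
1) Given such a $\varphi$, let $P(G,k)$ answer go if $\varphi(G)\le k$ and
stop otherwise. Apply Lemma~\ref{lem:last} with $l=k$. At the last stage the
answer is stop, so $k<\varphi(G_r)\le D_a(G_r)\le k$, a contradiction.

2) A sentence defines $G$ iff it is logically equivalent to the sentence
that lists all vertices, edges, and non-edges of $G$. By the completeness
theorem, the set
\[
Z=\{(G,k):D_a(G)\le k\}
\]
is therefore recursively enumerable. Hence $D_a$ is computable from the
halting problem.

Conversely, let a machine $N$ be given. Let $P(G,k)$ run $N$ in parallel
with an enumeration of $Z$. It answers go if $(G,k)$ is enumerated first,
and stop if $N$ halts first. Take $M$ and $k$ from Lemma~\ref{lem:self} and
apply Lemma~\ref{lem:last} with $l=k$. If $N$ halts, then $P$ always
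answers, so its answer at the last stage is stop. In that case \emph{all}
stages satisfy $D_a(G_i)\le k$.

With an oracle for $D_a$, construct and examine $G_1,G_2,\ldots$ in turn.
If $D_a(G_i)>k$, report that $N$ does not halt. Otherwise run $P(G_i,k)$,
which must answer because $(G_i,k)\in Z$. On stop, report that $N$ halts.
On go, pass to $G_{i+1}$. Both reports are correct, and one of them is made
because there are finitely many stages.

3) Fix $j$. Let $P(G,k)$ answer go if $(G,\max\{k,j\})\in Z$ and run forever
otherwise. Apply Lemma~\ref{lem:last} with $l=\max\{k,j\}$. At the last stage
the answer is not go, so $D'_a(G_r)\le l<D_a(G_r)$. Since $D_a(G_r)>j$ and
$j$ is arbitrary, we obtain infinitely many graphs.
\end{proof}

\subsection{Two undecidable prefix classes}

Finite satisfiability over graphs was shown in \cite{PSV} to be undecidable
for a prefix $\exists^*\forall^{O(1)}\exists^{O(1)}\forall^{O(1)}$.
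Question~3 there asks whether the last block can be removed. It can.

\begin{theorem}
It is undecidable whether a $\forall^*\exists$-sentence with equality is true
on some finite graph. The same holds for the prefix
$\exists^*\forall^l\exists$, where $l$ is an absolute constant.
\end{theorem}

\begin{proof}
Let the halting state be the only signal state of $M$. Then $A_M$ has a
finite model iff $M$ halts. By Lemmas \ref{lem:code}, \ref{lem:table}, and
\ref{lem:grid}, the same is true, over graphs, of
\[
\exists\bar u\,\Bigl(\Copy(\bar u)\wedge\Code(\bar u)\wedge C_M^{\bar u}
\wedge\exists y\bigwedge_i y\ne u_i\Bigr).
\]
The formula in parentheses is a conjunction of a bounded number of
$\forall^*\exists$-formulas, each with a bounded number of quantifiers.
Apply Lemma~\ref{lem:merge} to it.
\end{proof}

\section{The succinctness function with no alternation: Upper bound}

\begin{theorem}\label{thm:upper}
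For all $n$ we have $q_0(n)\le\log^*n-\log^*\log^*n+13$.
\end{theorem}

\begin{lemma}\label{lem:upper}
If $k\ge2$ and $n\le T(k+\log^*k)$, then $q_0(n)\le k+12$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
The case $n=1$ is trivial. Let $l=\log^*n\ge1$ and $k=l-\log^*l+1$. Then
$k\ge2$ and $2^k\ge l$. Indeed, $k=2$ for $l\le3$, while for $l\ge4$ we have
$\log^*l\le\log l+1$ and $l\ge2\log l$. It follows that
$\log^*k\ge\log^*l-1$, that is, $k+\log^*k\ge l$. So
$n\le T(k+\log^*k)$, and the lemma gives $q_0(n)\le k+12=\lambda(n)+13$.
\end{proof}

It remains to prove the lemma. Fix $k\ge2$.

\subsection{Layered graphs}

Put $\chi(0)=6$, $\chi(k-1)=7$, and $\chi(k)=8$. For $1\le i\le k-2$, let
$\chi(i)\in\{1,\ldots,5\}$ be congruent to $i$ modulo 5. Let
$I=\{2,\ldots,k\}$.

\begin{definition}
An 8-colored graph is \emph{layered} if its vertices are partitioned into
nonempty \emph{layers} $V_0,\ldots,V_k$ with the following properties.
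\begin{description}
\item[(L1)] All vertices of $V_i$ have color $\chi(i)$.
\item[(L2)] Let $i\ge1$ and $j\ge i+2$. A vertex of $V_i$ and a vertex of
$V_j$ are adjacent iff $j=i+2$.
\item[(L3)] For each $j\in I$, a vertex of $V_0$ is adjacent either to all
of $V_j$ or to none of it.
\end{description}
The \emph{label} $\ell(v)$ of a vertex $v\in V_0$ is the set of those
$j\in I$ for which $v$ is adjacent to $V_j$. For $i\ge1$, the label of
$v\in V_i$ is the set of its neighbors in $V_{i-1}$. A layered graph is
\emph{extensional} if no two vertices of one layer have the same label.
\end{definition}

It is convenient to write $V_{-1}=I$, so that labels in $V_i$ are subsets of
$V_{i-1}$ for all $i\ge0$. The labels and (L1)--(L3) determine all edges.
Conversely, any assignment of labels gives a layered graph, because an edge
either leaves $V_0$ or joins layers whose indices differ by 1 or 2, and so
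its ends have different colors.

\begin{lemma}\label{lem:orders}
There is an extensional layered graph of every order $n$ with
$k+1\le n\le T(k+\log^*k)$.
\end{lemma}

\begin{proof}
Positive integers $n_0,\ldots,n_k$ are the layer sizes of an extensional
graph provided that $n_0\le2^{k-1}$ and $n_i\le2^{n_{i-1}}$ for $i\ge1$.
Put $N_0=2^{k-1}$ and $N_i=2^{N_{i-1}}$. Start with all $n_i=1$. Raise $n_0$
to $N_0$ in unit steps, then raise $n_1$ to $N_1$, and so on. The
constraints hold throughout, and every order from $k+1$ to $\sum_iN_i$
occurs. Since $k-1\ge T(\log^*k-1)$, we have $N_0\ge T(\log^*k)$ and hence
$N_k\ge T(k+\log^*k)$.
\end{proof}

\subsection{Recognizing the layers}

The variable $x_j$ is intended to range over $V_j$. Define quantifier-free
formulas
\[
\In_i(y)=
\begin{cases}
C_{\chi(i)}(y)&\mbox{if }i\in\{0,k-1,k\},\\
C_{\chi(i)}(y)\wedge y\sim x_{i+2}&\mbox{if }1\le i\le k-2,
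\end{cases}
\]
and
\[
\Top_i(x_i,\ldots,x_k)=\bigwedge_{j=i}^k\In_j(x_j).
\]

\begin{lemma}\label{lem:layers}
Suppose that, in a layered graph, $x_j\in V_j$ for all $j>i$. Then
$\In_i(y)$ holds iff $y\in V_i$. Consequently, an arbitrary tuple
$(x_i,\ldots,x_k)$ satisfies $\Top_i$ iff it lies in
$V_i\times\cdots\times V_k$.
\end{lemma}

\begin{proof}
For $i\in\{0,k-1,k\}$, no other layer has color $\chi(i)$. Let
$1\le i\le k-2$. The neighborhood of $x_{i+2}$ contains $V_i$ and can meet
no other layers than $V_0$, $V_{i+1}$, $V_{i+3}$, and $V_{i+4}$. None of
these has color $\chi(i)$. The second statement follows by downward
induction on $i$.
\end{proof}

\begin{lemma}\label{lem:axioms}
Among 8-colored graphs, the layered graphs are characterized by the
conjunction of an existential and a universal sentence, each of rank at most
$k+2$.
\end{lemma}

\begin{proof}
The existential sentence is $\exists x_0\ldots\exists x_k\,\Top_0$. The
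universal one says that, for all $x_1,\ldots,x_k$ satisfying $\Top_1$ and
for all $y,z$,
\begin{itemize}
\item exactly one of $\In_0(y),\ldots,\In_k(y)$ holds;
\item if $\In_i(y)$ and $\In_j(z)$ with $i\ge1$ and $j\ge i+2$, then
$y\sim z$ iff $j=i+2$;
\item if $\In_0(y)$ and $\In_j(z)$ with $j\in I$, then $y\sim z$ iff
$y\sim x_j$.
\end{itemize}
A layered graph satisfies both sentences by Lemma~\ref{lem:layers}.
Conversely, fix witnesses $x_0,\ldots,x_k$ for the first sentence and put
$V_i=\{y:\In_i(y)\}$. Then $x_i\in V_i$ and (L1) holds. The three
conditions say that the $V_i$ form a partition satisfying (L2) and (L3).
\end{proof}

\subsection{Recognizing the labels}

Fix an extensional layered graph $G$ with layers $V_0,\ldots,V_k$. For
$0\le i\le k$ and $S\subseteq V_{i-1}$, we define an existential formula
$\Phi_{i,S}(x_i,\ldots,x_k)$ of rank $i$, meant to say that $x_i$ has
label~$S$:
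\begin{align*}
\Phi_{0,S}={}&\bigwedge_{j\in S}x_0\sim x_j\ \wedge
\bigwedge_{j\in I\setminus S}x_0\not\sim x_j,\\
\Phi_{i,S}={}&\bigwedge_{v\in S}\exists x_{i-1}
\bigl(\In_{i-1}(x_{i-1})\wedge\Phi_{i-1,\ell(v)}\wedge x_{i-1}\sim x_i\bigr)\\
&\wedge\bigwedge_{v\in V_{i-1}\setminus S}\exists x_{i-1}
\bigl(\In_{i-1}(x_{i-1})\wedge\Phi_{i-1,\ell(v)}\wedge
x_{i-1}\not\sim x_i\bigr).
\end{align*}

Let $H$ be any layered graph, possibly infinite, with layers
$U_0,\ldots,U_k$. Let $\pi_{-1}$ be the identity on $I$. We say that
bijections $\pi_j:V_j\to U_j$, $0\le j<i$, \emph{preserve labels} if
$\ell(\pi_j(v))=\pi_{j-1}(\ell(v))$ for all such $j$ and all $v\in V_j$.

\begin{lemma}\label{lem:labels}
Suppose that $\pi_0,\ldots,\pi_{i-1}$ preserve labels and that $x_j\in U_j$
for all $j\ge i$. Then $\Phi_{i,S}$ holds in $H$ iff
$\ell(x_i)=\pi_{i-1}(S)$.
\end{lemma}

\begin{proof}
For $i=0$ this follows from (L3). Let $i\ge1$ and $v\in V_{i-1}$. By
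Lemma~\ref{lem:layers} and induction, the formula
$\In_{i-1}(x_{i-1})\wedge\Phi_{i-1,\ell(v)}$ holds iff $x_{i-1}$ is a vertex
of $U_{i-1}$ with label $\pi_{i-2}(\ell(v))$. As $G$ is extensional and the
bijection $\pi_{i-1}$ preserves labels, the only such vertex is
$\pi_{i-1}(v)$. So $\Phi_{i,S}$ says that $x_i$ is adjacent to
$\pi_{i-1}(v)$ exactly for $v\in S$.
\end{proof}

\begin{lemma}\label{lem:define}
Among 8-colored graphs, $G$ is defined by a sentence $E\wedge U$ of rank at
most $k+2$, where $E$ is existential and $U$ is universal.
\end{lemma}

\begin{proof}
Let $\Theta_{i,S}(x_i)$ stand for $\Top_i\wedge\Phi_{i,S}$, with
$x_{i+1},\ldots,x_k$ as further free variables. Consider the existential
sentences
\begin{align*}
E^1_{i,S}&=\exists x_k\ldots\exists x_{i+1}\,\exists x_i\;\Theta_{i,S}(x_i),\\
E^2_{i,S}&=\exists x_k\ldots\exists x_{i+1}\,\exists x_i\,\exists x'_i\,
\bigl(x_i\ne x'_i\wedge\Theta_{i,S}(x_i)\wedge\Theta_{i,S}(x'_i)\bigr).
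\end{align*}
Their ranks are $k+1$ and $k+2$. Take the two sentences of
Lemma~\ref{lem:axioms}. For every $i$ and every $S\subseteq V_{i-1}$, add
$E^1_{i,S}$ and $\neg E^2_{i,S}$ if $S$ is the label of a vertex of $V_i$,
and add $\neg E^1_{i,S}$ if it is not. The conjunction has the required form
and rank.

Under the assumption of Lemma~\ref{lem:labels} on
$\pi_0,\ldots,\pi_{i-1}$, that lemma and Lemma~\ref{lem:layers} show that
$E^p_{i,S}$ holds in $H$ iff at least $p$ vertices of $U_i$ have label
$\pi_{i-1}(S)$. Taking $H=G$ and the identity maps, we see that $G$
satisfies the conjunction.

Conversely, let $H$ satisfy it. Then $H$ is layered. Suppose that
label-preserving $\pi_0,\ldots,\pi_{i-1}$ have been found, which is a vacuous
assumption for $i=0$. Every label in $U_i$ has the form $\pi_{i-1}(S)$ with
$S\subseteq V_{i-1}$. The added sentences say that $\pi_{i-1}(S)$ occurs
exactly once if $S$ is a label in $V_i$, and does not occur otherwise. This
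gives a label-preserving bijection $\pi_i$. Since the layers and labels
determine all colors and edges, the union of $\pi_0,\ldots,\pi_k$ is an
isomorphism from $G$ to $H$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:upper}]
Any graph of order $n$ has $D_0\le n+1$: describe it by an existential
sentence and add that there are no $n+1$ distinct vertices. So we may assume
that $n\ge k+11$. By Lemma~\ref{lem:orders} there is an extensional layered
graph $G$ of order $n-10$. Let $E$ and $U$ be as in Lemma~\ref{lem:define}.

Use the encoding $G\mapsto G^\circ$ with $c=8$ and $w=10$. The graph
$G^\circ$ has order $n$. By Lemma~\ref{lem:code} it is defined by the graph
axioms, the existential sentence saying that there are at least 11 vertices,
and
\[
\exists\bar u\,\bigl(\Copy(\bar u)\wedge E^{\bar u}\bigr)\ \wedge\
\forall\bar u\,\bigl(\Copy(\bar u)\to\Code(\bar u)\wedge U^{\bar u}\bigr).
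\]
This definition has no alternation, and its rank is at most $10+(k+2)$.
\end{proof}

\section{The succinctness function over trees: A sharp lower bound}

\begin{theorem}\label{thm:trees}
For all $n$ we have $\log^*n-5\le\qtree<\log^*n+5$.
\end{theorem}

The upper bound is \cite[Theorem~6.1]{PSV}. For the lower bound we improve
the estimate of $g(k)$ that was used there, by a composition argument of the
Feferman--Vaught kind (see \cite{Mak}). An \emph{oriented tree} is a tree,
finite or infinite, with a direction on each edge. Let $h(k)$ be the number
of $k$-equivalence classes of oriented trees with two marked vertices, which
may coincide. Clearly $g(k)\le h(k)$.

\begin{lemma}\label{lem:treetypes}
For all $k\ge0$ we have $4h(k)^3\le T(k+4)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:trees}]
Let $Y$ be a tree of order $n$, let $k=D(Y)$, and write $h=h(k)$. Both $k^3$
and $h^3$ are at most $T(k+4)$, and hence so is $kh^2$. By
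Proposition~\ref{prop:prune},
\[
n\le(kh)^h\le2^{kh^2}\le T(k+5).
\]
Thus $k\ge\log^*n-5$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:treetypes}]
Consider an oriented tree $Y$ with three marked vertices $u_1,u_2,u_3$.
Let $z$ be the common vertex of the three paths that join them in pairs,
directions being ignored. Those $u_j$ that differ from $z$ lie in different
components of $Y-z$. Distributing the components, we can write $Y$ as a union
of subtrees $Y_1,Y_2,Y_3$ such that $u_j\in Y_j$ and any two of the subtrees
have exactly the vertex $z$ in common.

The $k$-equivalence classes of the three structures $(Y_j,z,u_j)$ determine
the class of $(Y,u_1,u_2,u_3)$. Indeed, Duplicator can play the three games
independently. Each of them matches the two copies of $z$, and no edge joins
$Y_i-z$ to $Y_j-z$ for $i\ne j$. So there are at most $h(k)^3$ classes of
oriented trees with three marked vertices.

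The $(k+1)$-equivalence class of $(Y,u_1,u_2)$ is determined by the set of
$k$-equivalence classes of $(Y,u_1,u_2,u_3)$ as $u_3$ varies. Hence
$h(k+1)\le2^{h(k)^3}$. Since $h(k)\ge h(0)=4$, we get
\[
4h(k+1)^3\le2^{3h(k)^3+2}\le2^{4h(k)^3}.
\]
The lemma follows by induction from $4h(0)^3=256\le T(4)$.
\end{proof}

\section{The smoothed succinctness function up to a constant}

Let $q^*_a(n)=\max_{i\le n}q_a(i)$. We now determine this function for every
alternation number. We also see that the very small values of $q_a(n)$ found
in Section~\ref{s:gap} are rare.

\begin{theorem}
Let $0\le a\le\infty$ and $n\ge2$. Then
\[
\lambda(n)-2\le q_a^*(n)\le\lambda(n)+13.
\]
Moreover, $\lambda(i)-3\le q_a(i)\le\lambda(i)+13$ holds for all $i\le n$
with fewer than $\log n$ exceptions.
\end{theorem}

\begin{proof}
The upper bounds follow from Theorem~\ref{thm:upper}, since $q_a\le q_0$ and
$\lambda$ is nondecreasing. For the lower bounds we use the counting argument
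of \cite[Theorem~9.3]{PSV}. Let $k=\lambda(n)-j$ with $j\in\{3,4\}$. If
$k\le0$, no $i$ has $q_a(i)\le k$. Otherwise, by
Proposition~\ref{prop:types}, the number of such $i$ is at most
\[
T(k+\log^*k+2)\le T(\log^*n-j+2).
\]
For $j=3$ this is less than $n$, so some $i\le n$ has
$q_a(i)\ge\lambda(n)-2$. For $j=4$ it is less than $\log n$, and all the
other $i\le n$ have $q_a(i)\ge\lambda(n)-3\ge\lambda(i)-3$.
\end{proof}

\section{Depth vs.\ length: The height of the tower}

By \cite[Theorem~10.1]{PSV}, every graph satisfies
$L(G)\le T(D(G)+\log^*D(G)+O(1))$. The examples given there have
$L(G)\ge T(D(G)-6)-O(1)$. We show that the term $\log^*D(G)$ is necessary.

\begin{theorem}
Infinitely many graphs $G$ satisfy $L(G)\ge T(D(G)+\log^*D(G)-16)$.
\end{theorem}

\begin{proof}
Let $k$ be large and $l=T(k+\log^*k-3)$. Up to renaming of variables, the
number of sentences of length at most $l$ does not exceed
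$(l+O(1))^l\le2^{2^l}<T(k+\log^*k)$. By Lemma~\ref{lem:upper} there are at
least $T(k+\log^*k)$ non-isomorphic graphs with $D(G)\le k+12$. So one of
them has $L(G)>l$. For this graph $D(G)+\log^*D(G)\le k+\log^*k+13$, which
gives the inequality. As $l$ grows with $k$, we get infinitely many graphs.
\end{proof}

\section{Open questions}

\noindent\textbf{1.}
Is $q(n)$ recursive? Theorem~\ref{thm:incomp} does not decide this half of
\cite[Question~6]{PSV}. Our proof needs a definition of a particular graph,
and another graph of the same order is of no use to it.

\smallskip\noindent\textbf{2.}
Is $L(G)$ computable? The conjunction in Lemma~\ref{lem:last} keeps the
quantifier rank small, but not the length.

\smallskip\noindent\textbf{3.}
Is the difference $D(G)-D'_\infty(G)$ unbounded? Is $D(G)$ recursively
bounded in $D'_\infty(G)$?

\smallskip\noindent\textbf{4.}
For $a\ge1$, is $D_a(G)$ recursively bounded in $D_{a+1}(G)$?

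\end{document}
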